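\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\title[Lattice gauge theory with arbitrary coefficients]
{The Kan construction and lattice gauge theory\\ with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be the Kan group of a finite complex $Y$ and let $G$ be a compact Lie group. For connected $G$, Huebschmann obtained the real equivariant cohomology of each component of the space of based maps from $Y$ to $BG$ from forms on the finite dimensional manifolds $\Hom(K_q,G)$. We determine exactly which classes come from cochains on these manifolds, for every compact $G$, every dimension of $Y$, and every abelian coefficient group. (i) Over the reals we construct explicit twisted forms which extend his generators to non-connected groups. (ii) With coefficients in a field, a torsion group or a divisible group, every class arises. (iii) An integral class arises if and only if the polynomial which expresses it rationally remains integral for all bundles with the same rational characteristic classes. For simply connected $G$ over a closed orientable $4$-manifold this gives the entire integral cohomology ring; for $PU(n)$ over the $2$-sphere there is a cokernel of order $n$ in degree two. For connected $G$ we also decide when $\Hom(K,G)$ converges.
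\end{abstract}

\maketitle

\section*{Introduction}

Let $Y$ be a finite CW-complex with one $0$-cell and let $G$ be a compact Lie group. The Kan group $K$ of $Y$ \cite{Kan} is free of finite rank in each simplicial degree. Hence $\cH=\Hom(K,G)$ is a cosimplicial manifold whose constituents $\cH^q$ are finite products of copies of $G$. Huebschmann \cite{H1} showed that its realization $|\cH|$ is a model for the space of based maps from $Y$ to $BG$. The cohomology of a component $\cC$, equivariant for its stabilizer in $G$, is therefore that of the classifying space of a gauge group. For connected $G$ and real coefficients, he proved in \cite[Theorem 7.1]{H2} that this cohomology is freely generated by the integrals of certain explicit forms on the $\cH^q$.

Call an equivariant class on $\cC$ a \emph{lattice class} if it is obtained by integration from finitely many equivariant cochains on the $\cH^q$. In this paper we determine the lattice classes for \emph{every} compact $G$ and \emph{every} abelian coefficient group $A$. The result is Theorem \ref{main}. To describe it, let $[\cC]$ be the union of the finitely many components which have the same monodromy in $\pi_0G$ and the same rational characteristic classes as $\cC$. An integral class on $\cC$ is rationally a polynomial in slant products of characteristic classes, and this polynomial makes sense on all of $[\cC]$. We show that \emph{the class is a lattice class precisely when the polynomial is integral on all of $[\cC]$}. The failure of integrality is measured in degree $n$ by a finite group $D^n(\cC)$, which does not depend on the cell decomposition. With coefficients in $A$, the cohomology of $\cC$ modulo the lattice classes is
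\[
D^n(\cC)\otimes (A/A_{\tors}).
\]
For real coefficients we also extend the explicit forms to non-connected groups, a case which is deferred in \cite[Section 2]{H2}.

There are three consequences. First, the finite dimensional construction yields all classes, for all $Y$, $G$ and $\cC$, if and only if $A/A_{\tors}$ is divisible. It thus does so for every field, for $\Z/m$ and for $\R/\Z$, but not for $\Z$. Secondly, when a bundle with connected structure group is determined by its rational characteristic classes, the integral cohomology ring, torsion included, is the quotient of the cohomology of the lattice complex by an ideal generated in degrees $\le0$. This covers $U(n)$ over closed orientable surfaces and simply connected groups over closed orientable $4$-manifolds. Thirdly, we obtain for connected $G$ a necessary and sufficient condition for $\cH$ to converge; in \cite[Sections 5 and 7]{H2} it is observed that convergence is rare, and that it holds for simply connected groups over surfaces. We do not obtain a list of generators with finite or integral coefficients, nor a bound for the cosimplicial degree which a given class requires.

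We now comment on earlier work. The rational cohomology of the components, as an abstract algebra, is classical. It goes back to Thom \cite{Thom} and, in gauge theory, to Atiyah and Bott \cite{AB}; for spaces of sections see Haefliger \cite{Hae} and M{\o}ller \cite{Mol}, and for the twisted Atiyah--Bott formula of Gaitsgory and Lurie see \cite{Gai}. The device of discarding generators of degree $\le 0$ to reach one component occurs in \cite{Hae,BS}. Our forms are a twisted version of those of Bott, Shulman and Stasheff \cite{BSS}, Jeffrey \cite{Jef} and Huebschmann. Cosimplicial models of mapping spaces converge when the dimension of the source is at most the connectivity of the target \cite{And,BoSe,Bou,PT}; for the target $BG$ this excludes $\dim Y>3$. Shipley \cite{Shi} removed the connectivity hypothesis for coefficients in $\Fp$, under $p$-completeness and finiteness assumptions; see also Podkorytov \cite{Pod1}, and \cite{Pod2} for related results in degree zero. Section 4 adapts this circle of ideas, in the $p$-profinite form of Morel \cite{Mor} and Lurie \cite{Lur2}, to the twisted equivariant setting. The main new step is the passage to the integers in Sections 5 and 6; we know of no earlier determination of the integral image outside the convergent range. The use of integer valued polynomials in that step was suggested by their role in integral homotopy theory \cite{Eke,Hor,KSZ}.

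Throughout, $G_0$ is the identity component of $G$, $\Gamma=G/G_0$, and $\pi=\pi_0K=\pi_1Y$. We write $Z_{hJ}$ for the Borel construction of a $J$-space $Z$, and $C_J^*(Z;A)$ for its singular cochains. The free graded commutative algebra on a graded vector space or complex $W$ is $\Lambda W$. Of $K$ we use only that it is a free simplicial group with finitely many non-degenerate generators and with classifying space equivalent to $Y$.

\section{Cochains on spaces of representations}

For a simplicial cochain complex $B_\bullet$, let $|B_\bullet|$ be the total complex which is $\bigoplus_q B_q^{n+q}$ in degree $n$. It is the homotopy colimit of $B_\bullet$, and normalization does not affect its cohomology. The filtration by $q$ is exhaustive and bounded below, so the spectral sequence which starts from the cohomology of the $B_q$ converges.

Let $J$ be an open subgroup of $G$, acting on $\cH$ by conjugation, and put $S=J/G_0$. The \emph{lattice complex} is $|C_J^*(\cH^\bullet;A)|$, and we write $L_J^*(A)$ for its cohomology. The spaces $\cH^q_{hJ}$ have finite type, so $L^*_J$ obeys the universal coefficient theorem and commutes with filtered colimits in $A$. When $A$ is a commutative ring, the lattice complex is also the homotopy colimit in $E_\infty$-algebras \cite[\S3.2.3]{Lur1}, and $L^*_J(A)$ is a graded commutative ring. The evaluation maps $|\cH|\times\Delta_q\to\cH^q$ give
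\begin{equation}\label{int}
|C_J^*(\cH^\bullet;A)|\longrightarrow |C_J^*(|\cH|\times\Delta_\bullet;A)|
\xleftarrow{\ \simeq\ } C_J^*(|\cH|;A),
\end{equation}
and hence the \emph{integration map} $I\colon L_J^*(A)\to H_J^*(|\cH|;A)$. If $J$ preserves the component $\cC$, we write $I_\cC$ for $I$ followed by restriction to $\cC$. The lattice classes on $\cC$ are the elements of the image of $I_\cC$.

The components of $\cH^q$ are indexed by $\Hom(K_q,\Gamma)$. For $\rho\in\Hom(\pi,\Gamma)$, let $\cH^q_\rho$ be the component which belongs to the composite $K_q\to\pi\to\Gamma$. These form a cosimplicial manifold $\cH_\rho$, and $|\cH|=\coprod_\rho|\cH_\rho|$. The remaining components of the $\cH^q$ do not contribute to cohomology either.

\begin{lemma}\label{flat}
Restriction from $\cH$ to $\coprod_\rho\cH_\rho$ is a quasi-isomorphism of lattice complexes.
\end{lemma}

\begin{proof}
The set of components of $\cH^q_{hJ}$ is $\Hom(K_q,\Gamma)/S$. Call an element of it \emph{flat} if its representatives factor through $\pi$. We first show that if $t$ is not flat, then $td_i\ne td_{i+1}$ for some $i$ with $0\le i\le q$.

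Suppose that all $td_i$ agree, and let $\tau$ represent $t$. If $\tau d_{i+1}=\sigma(\tau d_i)\sigma^{-1}$ with $\sigma\in S$, composition with $s_i$ shows that $\sigma$ centralizes $\tau$. Thus all $\tau d_i$ agree. For $q=0$ this says that $\tau$ factors through $\pi$. For $q\ge1$ put $\tau'=\tau s_0$. Then $\tau'd_0=\tau d_0s_1=\tau d_1s_1=\tau$, and $\tau'd_i=\tau d_{i+1}s_0=\tau d_0s_0=\tau$ for $i\ge1$. By induction $\tau'$ factors through $\pi$, and hence so does $\tau$.

Fix $j$, and let $N_q\subseteq H^j_J(\cH^q;A)$ consist of the classes which vanish on the flat components. By the spectral sequence it suffices to show that the simplicial abelian group $N_\bullet$ is acyclic. A homology class is represented by some $z\in N_q$ all of whose faces vanish. Write $1_t$ for the characteristic function of $t$. All faces of $1_tz$ vanish as well, so we may assume that $z=1_tz$ with $t$ not flat. Choose $i$ as above and put $w=1_{td_i}\,s_iz\in N_{q+1}$. For $l\ne i,i+1$ we have $d_ls_iz=0$, so $d_lw=0$. For $l=i,i+1$ we have $d_lw=1_{td_i}(td_l)\,z$, which is $z$ for $l=i$ and zero for $l=i+1$. Thus $z$ is a boundary.
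\end{proof}

Until the end of Section 6 we fix $\rho$ and suppose that $S$ centralizes $\rho$. This is automatic if $J$ preserves a component of $|\cH_\rho|$. We write $L^*(A)$ for the cohomology of $|C_J^*(\cH_\rho^\bullet;A)|$, and $L_0^*(A)$ for the same with $G_0$ in place of $J$. By Lemma \ref{flat}, $L^*(A)$ is a direct factor of $L_J^*(A)$, and $I_\cC$ factors through it for $\cC\subseteq|\cH_\rho|$. The transfer gives $L^*(\Q)=L_0^*(\Q)^S$.

\section{Spaces of sections}

For a space $X$ over $B\pi$, let $\widetilde X\to X$ be the principal $\Gamma$-covering defined by $\rho$. The group $S$ acts on it by automorphisms. For a $\Gamma$-space $Z$ put
\[
M(X,Z)=\Map_\Gamma(\widetilde X,Z).
\]
This $S$-space is the space of sections of a bundle over $X$ with fibre $Z$. The functor $M$ preserves homotopy limits in $Z$ and turns homotopy colimits in $X$ into homotopy limits.

Let $F=EG/G_0$, a simply connected model for $BG_0$ on which $\Gamma$ acts freely. Then $M(X,F)_{hS}$ is the homotopy pullback of $\Map(X,BG)\to\Map(X,B\Gamma)$ along the map from $BS$ defined by $\rho$. The spaces $Y_q=BK_q$ are equivalent to finite wedges of circles, and $Y\simeq\hocolim Y_q$. Since $K_q$ is free, the natural map $\cH^q_{hG}\to\Map(Y_q,BG)$ is an equivalence, and likewise for $\Gamma$ in place of $G$. Moreover $\cH$ is a fibrant cosimplicial space, its matching maps being projections of products, so its realization is its homotopy limit; cf.\ \cite[Theorem 1.7]{H1}. We obtain equivalences over $BS$
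\begin{equation}\label{sections}
(\cH^q_\rho)_{hJ}\simeq M(Y_q,F)_{hS},\qquad |\cH_\rho|_{hJ}\simeq M(Y,F)_{hS}.
\end{equation}
Under them, $I$ is induced by the canonical map from $\hocolim_q C^*(M(Y_q,F)_{hS})$ to $C^*(M(Y,F)_{hS})$. We use the same letter for a component of $|\cH_\rho|$ and for the corresponding component of $M(Y,F)$.

Choose a $\Gamma$-stable graded space $V=\bigoplus V_d$ of polynomial generators of $H^*(F;\Q)$. The degrees $d$ are even and positive. The inclusion of $V_d$ is an element of
\[
(H^d(F;\Q)\otimes V_d^*)^\Gamma=H^d(BG;V_d^*).
\]
It comes from a class $\kappa_d\in H^d(BG;U_d)$ for a suitable $\Gamma$-stable lattice $U_d\subset V_d^*$. These classes are represented by a $\Gamma$-map
\[
\kappa\colon F\longrightarrow E=\prod_dK(U_d,d)
\]
to a topological abelian group. It is a rational equivalence, so its homotopy fibre has finite homotopy groups.

Let $U_d^\vee\subset V_d$ be the dual lattice. Pull a cocycle for $\kappa_d$ back along the evaluation $M(X,F)\times\widetilde X\to F$ and take slant products. This gives a chain map
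\begin{equation}\label{slant}
\mu\colon C_r(\widetilde X)\otimes_\Gamma U_d^\vee\longrightarrow C^{d-r}(M(X,F);\Z),
\end{equation}
which is $S$-equivariant and natural in $X$. With coefficients twisted by $\rho$, put
\[
W^n(X)=\bigoplus_dH_{d-n}(X;V_d)\quad(n\in\Z),\qquad W=W(Y).
\]
A component $\cC$ of $M(X,F)$ has a characteristic class $\kappa(\cC)\in\bigoplus_dH^d(X;U_d)$. Its rational image is a linear form $\chi(\cC)$ on $W^0(X)$. The next lemma collects classical facts; cf.\ \cite{Thom,Mol} and \cite[V.5, VI.7]{BK}.

\begin{lemma}\label{thom}
Let $X$ be equivalent to a finite complex and let $\cC$ be a component of $M(X,F)$.
\begin{enumerate}
\item[(a)] $\cC$ is nilpotent of finite type. If $\widehat F_p$ is the $p$-completion of $F$, the map from $\cC$ to the corresponding component of $M(X,\widehat F_p)$ is a $p$-completion.
\item[(b)] Only finitely many components have the same $\chi$ as $\cC$.
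\item[(c)] $\mu$ induces an isomorphism $\Lambda W^{>0}(X)\to H^*(\cC;\Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Attaching an $r$-cell to $X$ replaces $M(X,F)$ by its homotopy pullback along $F\to\Map(S^{r-1},F)$. Components of homotopy pullbacks of nilpotent spaces of finite type are again such spaces, and $p$-completion is exact on finitely generated nilpotent groups. So (a) follows from the five lemma, by induction on the dimension and the number of cells.

A homotopy fibre of $M(X,F)\to M(X,E)$ is the space of sections of a fibration over $X$ whose fibre is that of $\kappa$. It has finitely many components and finite homotopy groups. Also
\[
\pi_nM(X,E)=\bigoplus_dH^{d-n}(X;U_d)
\]
is finitely generated. The case $n=0$ gives (b). Further, $\cC$ is rationally equivalent to a component of the abelian group $M(X,E)$, which is a product of Eilenberg--Mac Lane spaces. Its $n$-th rational homotopy group is dual to $W^n(X)$, and $\mu(w)$ evaluates on spherical classes by this duality, up to sign. This gives (c).
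\end{proof}

Apply \eqref{slant} to the $Y_q$ and totalize. We obtain $S$-equivariant maps
\[
\mu\colon H_r(Y;U_d^\vee)\longrightarrow L_0^{d-r}(\Z),
\]
and $I\mu$ is the slant product for $X=Y$.

\begin{proposition}\label{rational}
The map $\mu$ induces an isomorphism $\Lambda W\cong L_0^*(\Q)$. For each component $\cC$ of $|\cH_\rho|$, the map $I_\cC$ carries $\Lambda W^{>0}$ isomorphically onto $H^*_{G_0}(\cC;\Q)$. Its kernel is the ideal generated by $W^{<0}$ and the elements $w-\chi(\cC)(w)$, $w\in W^0$.
\end{proposition}

\begin{proof}
Since $F$ is simply connected, $M(Y_q,F)$ is connected, and $W(Y_q)$ lies in positive degrees. By Lemma \ref{thom}(c), $\mu$ exhibits $C^*(M(Y_q,F);\Q)$ as the free $E_\infty$-algebra on $C_*(\widetilde Y_q)\otimes_\Gamma V$. The free algebra functor preserves homotopy colimits, and in characteristic zero it commutes with cohomology. This proves the first claim. The map $I_\cC$ kills $W^{<0}$ for degree reasons and is $\chi(\cC)$ on $W^0$. The rest is Lemma \ref{thom}(c) for $X=Y$.
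\end{proof}

\section{Twisted forms on representations of free simplicial groups}

Let $\Omega_{G_0}$ denote the Cartan complex, with differential $d_G$. By the equivariant de Rham theorem, $|\Omega_{G_0}(\cH_\rho^\bullet)|$, with the shuffle product, computes $L_0^*(\R)$. On an equivariant plot, the integration map of \cite[(5.2)]{H2} is pullback to the products with the $\Delta_q$, followed by integration over $\Delta_q$. The latter is left inverse to the de Rham version of the second arrow of \eqref{int}. So the two notions of integration agree.

By the Chern--Weil isomorphism we view $V_\R=V\otimes\R$ as a $\Gamma$-stable space of generators of the $G_0$-invariant polynomials on the Lie algebra $\mathfrak g$. On $\Delta_k\times G^{k+1}$ consider
\[
\theta=\sum_{i=0}^kt_i\,g_i^{-1}dg_i,\qquad \mathcal F=d_G\theta+\tfrac12[\theta,\theta].
\]
Here $\theta$ is a connection for the diagonal right action of $G$. It is invariant under the diagonal left action, and $\mathcal F$ is its equivariant curvature for that action. For $Q\in V_\R$ put
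\[
\omega_k(Q)=\int_{\Delta_k}Q(\mathcal F)\ \in\ \Omega_{G_0}^{|Q|-k}(G^{k+1}/G_0),
\]
where $|Q|$ is twice the polynomial degree. Right translation by $g\in G$ pulls $\omega_k(Q)$ back to $\omega_k(gQ)$. Since $Q(\mathcal F)$ is equivariantly closed, Stokes' theorem gives
\[
d_G\omega_k(Q)=\sum_i(-1)^i\partial_i^*\omega_{k-1}(Q),
\]
where $\partial_i$ omits $g_i$ and the simplices are suitably oriented.

For $x=(x_0,\dots,x_k)\in K_q^{k+1}$ define $e_x\colon\cH^q_\rho\to G^{k+1}/G_0$ by $e_x(\phi)=(\phi(x_0),\dots,\phi(x_k))G_0$. This map turns conjugation by $G_0$ into left translation. Put
\begin{equation}\label{theta}
\Theta(x\otimes Q)=e_x^*\,\omega_k(Q).
\end{equation}
For $y\in K_q$ we have $\Theta(xy\otimes Q)=\Theta(x\otimes\rho(y)Q)$. So $\Theta$ is a chain map to $\Omega_{G_0}(\cH^q_\rho)$ from the homogeneous bar complex
\[
\mathcal B_q=\bigoplus_k\R[K_q^{k+1}]\otimes_{K_q}V_\R,
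\]
graded by $|Q|-k$. It is natural in $q$. It is also $S$-equivariant, because $e_x$ turns conjugation by $j\in J$ into left translation by $j$ combined with right translation by $j^{-1}$. The cohomology of $|\mathcal B_\bullet|$ is $W_\R=W\otimes\R$. For connected $G$, \eqref{theta} is the construction of \cite[Sections 2 and 4]{H2} in homogeneous coordinates.

\begin{proposition}\label{forms}
The map $\Theta$ induces an $S$-equivariant isomorphism of algebras $\Lambda W_\R\cong L_0^*(\R)$.
\end{proposition}

\begin{proof}
The shuffle map $\Lambda|\mathcal B_\bullet|\to|\Lambda\mathcal B_\bullet|$ is a quasi-isomorphism, by the Eilenberg--Zilber theorem in characteristic zero. It therefore suffices to show that $\Lambda\mathcal B_q\to\Omega_{G_0}(\cH^q_\rho)$ is one for each $q$.

Let $y_1,\dots,y_m$ be a basis of $K_q$. We may replace $\mathcal B_q$ by the quasi-isomorphic subcomplex spanned by the $(1)\otimes Q$ and the $(1,y_i)\otimes Q$. The free algebra on it is the tensor product of $\Lambda V_\R$ with an exterior algebra. Filter it by the degree in $\Lambda V_\R$, and filter the Cartan complex by twice the polynomial degree. Both filtrations are finite in each degree and are respected by the map. The associated graded source has zero differential. The associated graded target has cohomology $\Lambda V_\R\otimes H^*(\cH^q_\rho;\R)$.

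The induced map is the identity on $\Lambda V_\R$. It sends $(1,y_i)\otimes Q$ to the transgression form of $Q$ on the $i$-th factor of $\cH^q_\rho$, that is, the form obtained from the family of connections $t\,g^{-1}dg$. This factor is a component of $G$ and the form is left invariant, so we may translate it to $G_0$. There the transgressions of a basis of $V_\R$ freely generate the cohomology \cite{Car}. The induced map is thus an isomorphism.
\end{proof}

\section{Finite coefficients}

Fix a prime $p$. A space is \emph{$p$-finite} if it has finitely many components and each of them has finitely many non-zero homotopy groups, all finite $p$-groups. We use two known results.

\smallskip
(A) \cite[Chapters I, III, VI]{BK}. Let $Z$ be connected, nilpotent and of finite type, and let $Z_{(s)}$ be the $s$-th Postnikov section of the $s$-th stage of its Bousfield--Kan tower for $\Fp$. Then $\{Z_{(s)}\}$ is a functorial tower of connected $p$-finite spaces under $Z$, simply connected if $Z$ is. Its homotopy limit is the $p$-completion of $Z$, and $\varinjlim H^*(Z_{(s)};\Fp)=H^*(Z;\Fp)$.

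\smallskip
(B) \cite{Dwy}, see also \cite[Lecture 23]{Lur2}. The functor $C^*(-;\Fp)$ turns homotopy pullbacks of $p$-finite spaces into homotopy pushouts of $E_\infty$-algebras.

\smallskip
Write $F_s=F_{(s)}$; this is a tower of $\Gamma$-spaces. In this section $A$ is a finite abelian $p$-group.

\begin{lemma}\label{stalk}
Let $X$ be equivalent to a finite complex, let $\cC$ be a component of $M(X,F)$, and let $\cC_s$ be the component of $M(X,F_s)$ into which it maps. For each subgroup $S'\subseteq S$ which preserves $\cC$,
\[
\varinjlim H^*((\cC_s)_{hS'};A)\cong H^*(\cC_{hS'};A).
\]
\end{lemma}

\begin{proof}
By the Serre spectral sequence and induction on the order of $A$, we may assume that $S'=1$ and $A=\Fp$. The $\cC_s$ are connected and $p$-finite. So $\holim\cC_s$ is connected, and it is the $p$-completion of $\cC$ by Lemma \ref{thom}(a). Consider the maps of towers under $\cC$
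\[
\{\cC_{(s)}\}\longrightarrow\{(\cC_s)_{(s)}\}\longleftarrow\{\cC_s\}.
\]
The second is an equivalence on homotopy limits, because $p$-finite spaces are $p$-complete. Hence so is the first, which then compares two $p$-completions of $\cC$. All homotopy groups in these towers are finite, so both maps are pro-isomorphisms on homotopy groups, and therefore on homology \cite[III.3]{BK}. Now apply (A) to $\cC$.
\end{proof}

\begin{proposition}\label{finite}
There is an isomorphism
\[
L^*(A)\cong\varinjlim_s H^*(M(Y,F_s)_{hS};A),
\]
natural in $A$ and $S$ and compatible with products, under which $I$ is induced by the maps $F\to F_s$.
\end{proposition}

\begin{proof}
With coefficients in $A$, consider
\[
|C^*(M(Y_\bullet,F)_{hS})|\longleftarrow\varinjlim_s|C^*(M(Y_\bullet,F_s)_{hS})|
\longrightarrow\varinjlim_sC^*(M(Y,F_s)_{hS}).
\]
The spaces $M(Y_q,F)$ and $M(Y_q,F_s)$ are connected, so the left arrow is a quasi-isomorphism by Lemma \ref{stalk}. We show that the right arrow is one for each $s$. We may assume that $A=\Fp$. By the transfer, the arrow for $S$ is a retract of the arrow for a Sylow $p$-subgroup, so we may also assume that $S$ is a $p$-group.

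Then $M(X,F_s)_{hS}$ is $p$-finite for each finite complex $X$ over $B\pi$. Regard $\Phi(X)=C^*(M(X,F_s)_{hS})$ as an $E_\infty$-algebra under $\Phi(\emptyset)=C^*(BS)$. By (B), $\Phi$ preserves homotopy pushouts of finite complexes. Let $\Psi(X)=\hocolim_{x\in X}\Phi(x)$, formed in the same category of algebras. The functor $\Psi$ preserves all homotopy colimits. The natural map $\Psi\to\Phi$ is an equivalence on the empty space and on points, hence on all finite complexes, and in particular on $Y$ and the $Y_q$. Therefore $\hocolim_q\Phi(Y_q)\simeq\Phi(Y)$. As recalled in Section 1, this homotopy colimit is computed by the total complex.
\end{proof}

The set of \emph{$p$-adic bundles} is the profinite $S$-set
\[
\Xi_p=\pi_0M(Y,\widehat F_p)=\varprojlim\pi_0M(Y,F_s);
\]
there is no $\varprojlim^1$ term, since the fundamental groups are finite. Say that $a\in L^*(A)$ \emph{vanishes at} $\xi=(\xi_s)\in\Xi_p$ if, for some $s$, it has a representative on $M(Y,F_s)_{hS}$ which is zero on the component determined by $\xi_s$. This is an open condition on $\xi$.

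\begin{corollary}\label{local}
\begin{enumerate}
\item[(a)] $L^0(A)$ is the group of continuous $S$-invariant functions $\Xi_p\to A$.
\item[(b)] A class which vanishes at every point of $\Xi_p$ is zero.
\item[(c)] Suppose that a component $\cC'$ of $M(Y,F)$ and its image $\xi\in\Xi_p$ have the same stabilizer $S'$. Then $a$ vanishes at $\xi$ if and only if $Ia$ is zero on $\cC'_{hS'}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Proposition \ref{finite} in degree zero. For (b), fix a representative. For large $s$, consider the finite set of components of $M(Y,F_s)$ over which it is non-zero. These sets form an inverse system with empty limit, so one of them is empty. Part (c) follows from Lemma \ref{stalk}, since $\xi_s$ has stabilizer $S'$ for large $s$.
\end{proof}

\section{Characteristic numbers}

From now on $\cC$ is a component of $|\cH_\rho|$ which is preserved by $J$. Let $[\cC]$ be the union of the components $\cC'$ of $|\cH_\rho|$ with $\chi(\cC')=\chi(\cC)$. It is $J$-stable, and it has finitely many components by Lemma \ref{thom}(b). Our aim is to cut $[\cC]$ out by \emph{integral} lattice classes of degree zero.

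The $p$-completion of $\kappa$ assigns to $\xi\in\Xi_p$ a class $\kappa(\xi)\in\bigoplus_dH^d(Y;U_d)\otimes\Z_p$, and hence a linear form $\chi(\xi)\colon W^0\to\Q_p$.

\begin{lemma}\label{glue}
If $\chi(\xi)=\chi(\cC)$, then $\xi$ is the image of a component $\cC'$ of $[\cC]$ which has the same stabilizer in $S$ as $\xi$.
\end{lemma}

\begin{proof}
We use a form of the arithmetic square; cf.\ \cite[VI.8]{BK}. Let $\widehat F$ and $\widehat E$ be the products of the completions at all primes. The fibre of $\kappa$ is nilpotent with finite homotopy groups, so it is the product of its completions. Hence $F$ is the homotopy pullback of $E\to\widehat E\leftarrow\widehat F$, and the same holds after applying $M(Y,-)$. Therefore
\[
\pi_0M(Y,F)\longrightarrow\pi_0M(Y,E)\times_{\pi_0M(Y,\widehat E)}\pi_0M(Y,\widehat F)
\]
is onto. Each of its fibres is the quotient of the abelian group $\pi_1M(Y,\widehat E)=\pi_1M(Y,E)\otimes\widehat\Z$ by the images of $\pi_1M(Y,E)$ and $\pi_1M(Y,\widehat F)$. The second image has finite index, because the fibres of $M(Y,\widehat F)\to M(Y,\widehat E)$ have finitely many components. The quotient by the first image is divisible. So the displayed map is bijective. As $\pi_0M(Y,E)$ is finitely generated, it injects into $\pi_0M(Y,\widehat E)$. Thus a component of $M(Y,F)$ is determined by its images in all the sets $\Xi_\ell$.

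By hypothesis $\kappa(\xi)-\kappa(\cC)$ is a torsion element, so it comes from an element $\tau\in\pi_0M(Y,E)$ of $p$-power order. The class $\kappa(\cC)+\tau$ is compatible with $\xi$ at $p$ and with the image of $\cC$ at each prime $\ell\ne p$. These data define a component $\cC'$ of $[\cC]$. Since $S$ fixes $\cC$, an element of $S$ fixes all images of $\cC'$, and hence $\cC'$, precisely when it fixes $\xi$.
\end{proof}

Reduce $f\in L^0(\Z)$ modulo all powers of $p$. By Corollary \ref{local}(a) we obtain a continuous function $\Xi_p\to\Z_p$, again written $f$. This assignment is a ring homomorphism. The value at the image of $\cC$ is the integer $f(\cC)=I_\cC f$. If all values of $f$ are divisible by $p$, then $f$ is zero in $L^0(\Fp)$ and so is divisible by $p$ in $L^0(\Z)$.

\begin{lemma}\label{separate}
If $\chi(\xi)\ne\chi(\cC)$, there is an $f\in L^0(\Z)$ with $f(\cC)=1$ and $f(\xi)\in p\Z_p$.
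\end{lemma}

\begin{proof}
Choose $d$ and $w\in H_d(Y;U_d^\vee)$ with $\chi(\xi)(w)\ne\chi(\cC)(w)$. Modulo $p^k$, the class $\kappa_d$ extends equivariantly over $\widehat F_p$, so the slant construction \eqref{slant} applies to $M(X,\widehat F_p)$, naturally in $X$. Hence $\mu(w)\in L_0^0(\Z)$ takes the value $\chi(\xi)(w)$ at $\xi$. The element $u=\mu(w)-\chi(\cC)(w)$ thus satisfies $u(\cC)=0$ and $u(\xi)\ne0$.

Consider the elementary symmetric functions of positive degree in the $\sigma u$, $\sigma\in S$. They all vanish at $\cC$, because $S$ fixes $\cC$, and they do not all vanish at $\xi$. They are $S$-invariant and $L^0(\Q)=L^0_0(\Q)^S$, so each has a non-zero multiple which comes from $L^0(\Z)$. We have found $h\in L^0(\Z)$ with $h(\cC)=0$ and $h(\xi)\ne0$.

Choose such an $h$ with the $p$-adic valuation $v$ of $h(\xi)$ minimal. All values of $h-h^p$ are divisible by $p$, so $h-h^p=ph'$ with $h'\in L^0(\Z)$, and $h'(\cC)=0$. If $v>0$, then $h'(\xi)$ has valuation $v-1$. Hence $v=0$, and $f=1-h^{p-1}$ has the required properties.
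\end{proof}

\begin{proposition}\label{cutoff}
Let $A$ be $\Z/m$ or $\Q/\Z$. If $a\in L^n(A)$ and $Ia$ is zero in $H^n_J([\cC];A)$, then $fa=0$ for some $f\in L^0(\Z)$ with $f(\cC)=1$.
\end{proposition}

\begin{proof}
The space $[\cC]_{hJ}$ has finite type, so the case $A=\Q/\Z$ follows from the finite case by a direct limit. By primary decomposition we may assume that $A=\Z/p^k$. The set $Z\subseteq\Xi_p$ of points at which $a$ does not vanish is compact. By Lemma \ref{glue} and Corollary \ref{local}(c), each $\xi\in Z$ satisfies $\chi(\xi)\ne\chi(\cC)$. Let $f_\xi$ be the class given by Lemma \ref{separate}. Finitely many of the open sets $f_\xi^{-1}(p\Z_p)$ cover $Z$; let $g$ be the product of the corresponding $f_\xi$. Then $g(\cC)=1$, and $g^ka$ vanishes at every point of $\Xi_p$. By Corollary \ref{local}(b), $g^ka=0$.
\end{proof}

\section{Cohomology}

Let $x\in H^n_J(\cC;\Z)$. By Proposition \ref{rational} there is a unique $P_x\in(\Lambda W^{>0})^S$ such that $I_\cC P_x$ is the rational image of $x$. Restricting $IP_x$ to $[\cC]$ and reducing modulo $\Z$, we obtain a homomorphism
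\[
\delta\colon H^n_J(\cC;\Z)\longrightarrow H^n_J([\cC];\Q/\Z).
\]
Its image is the \emph{defect} $D^n(\cC)$. Thus $\delta x=0$ means that $IP_x$ is the image of an integral class on $[\cC]$. Since $IP_x$ is a polynomial in ordinary slant products, $\delta$ does not depend on $K$.

\begin{theorem}\label{main}
Let $Y$ be a finite CW-complex with one $0$-cell, $G$ a compact Lie group, $\cC$ a component of $|\Hom(K,G)|$, and $J$ an open subgroup of $G$ which preserves $\cC$.
\begin{enumerate}
\item[(i)] The algebra $H^*_{G_0}(\cC;\R)$ is freely generated by the classes $I_\cC\Theta(c)$, where $c$ runs through cycles representing a homogeneous basis of $W_\R^{>0}$. This identifies $H_J^*(\cC;\R)$ with $(\Lambda W^{>0}_\R)^S$.
\item[(ii)] A class $x\in H^n_J(\cC;\Z)$ is a lattice class if and only if $\delta x=0$. The group $D^n(\cC)$ is finite, and for every abelian group $A$ there is an exact sequence
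\[
L^n(A)\xrightarrow{\ I_\cC\ }H^n_J(\cC;A)\longrightarrow D^n(\cC)\otimes(A/A_{\tors})\longrightarrow0.
\]
In particular, $I_\cC$ is onto if $A/A_{\tors}$ is divisible, and it is onto for all $A$ if $[\cC]=\cC$.
\item[(iii)] Over $\Z/m$, the kernel of $I_\cC$ is generated by the idempotents of degree zero which it contains. If $J=G_0$ and $[\cC]=\cC$, the kernel over $\Z$ is generated by its elements of degree $\le0$.
\end{enumerate}
\end{theorem}

When $J$ is the full stabilizer of $\cC$, the space $\cC_{hJ}$ is the component of $\Map(Y,BG)$ which classifies the corresponding gauge group. For connected $G$, part (i) is \cite[Theorem 7.1]{H2}.

\begin{proof}
(i) Let $\mathfrak b\subseteq L_0^*(\R)$ be the ideal generated by the $\Theta(c)$ of negative degree and the $\Theta(c)-I_\cC\Theta(c)$ of degree zero. It lies in the kernel of $I_\cC$. By Proposition \ref{forms}, $L_0^*(\R)/\mathfrak b$ is free on the $\Theta(c)$ of positive degree. So $\mathfrak b$ contains all elements of degree $\le0$ of the kernel. By Proposition \ref{rational} these generate the kernel, and $I_\cC$ is onto. This proves the first claim, and the second follows on taking invariants.

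\smallskip
(ii) First let $A$ be a finite $p$-group. By Lemma \ref{stalk}, a class in $H^n_J(\cC;A)$ comes from some $(\cC_s)_{hS}$. Extend it by zero to $M(Y,F_s)_{hS}$. Proposition \ref{finite} shows that it is a lattice class. By direct sums and direct limits, $I_\cC$ is onto for every torsion group $A$.

Next let $A=\Z$. Suppose that $x=I_\cC a$. The difference between $P_x$ and the rational image of $a$ lies in the kernel described in Proposition \ref{rational}. That kernel is the same for all components of $[\cC]$. So $IP_x$ agrees on $[\cC]$ with the image of the integral class $Ia$, and $\delta x=0$.

Conversely, suppose that $\delta x=0$. Apply Proposition \ref{cutoff} to the image of $P_x$ in $L^n(\Q/\Z)$. We obtain $f$ with $f(\cC)=1$ such that $fP_x$ maps to zero in $L^n(\Q/\Z)$. Hence $fP_x$ is the rational image of some $a\in L^n(\Z)$. The class $x-I_\cC a$ is rationally zero, so it is the Bockstein of a class in $H^{n-1}_J(\cC;\Q/\Z)$. The latter is a lattice class by the torsion case, and $I_\cC$ commutes with Bocksteins. Thus $x$ is a lattice class.

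The cokernel over $\Z$ is therefore $D^n(\cC)$. It is finitely generated, and it is torsion because $I_\cC$ is rationally onto. So it is finite.

For general $A$ put $A'=A/A_{\tors}$. This group is flat, so on both sides the cohomology with coefficients in $A'$ is the integral cohomology tensored with $A'$. It follows that the cokernel for $A'$ is $D^n(\cC)\otimes A'$. It also follows that $A\to A'$ induces surjections in all degrees, so that $0\to A_{\tors}\to A\to A'\to0$ gives short exact sequences on both sides. By the snake lemma and the torsion case, the cokernels for $A$ and $A'$ agree.

\smallskip
(iii) We may assume that $m=p^k$. If $I_\cC a=0$, then by Corollary \ref{local}(c) a representative of $a$ is zero on some $(\cC_s)_{hS}$. If $e$ is the characteristic function of this component, then $a=(1-e)a$ and $I_\cC(1-e)=0$.

Now let $J=G_0$ and $[\cC]=\cC$. Let $\mathcal L^*(A)$ be the localization of $L^*(A)$ at the set of $f\in L^0(\Z)$ with $f(\cC)=1$, and write $H^*=H^*_J(\cC;\Z)$. By (ii) and Proposition \ref{cutoff}, the map $\mathcal L^*(\Z)\to H^*$ is onto and $\mathcal L^*(\Z/m)\to H^*_J(\cC;\Z/m)$ is bijective for all $m\ge1$. The universal coefficient sequences show that $\mathcal L^*(\Z)\to H^*$ is bijective on the quotients modulo $m$, and then also on the $m$-torsion subgroups. Its kernel $N$ is therefore uniquely divisible. Hence $N$ is the localization of the rational kernel, and by Proposition \ref{rational} it is generated in degrees $\le0$. So for each $a$ in the kernel of $I_\cC$ there is an $f$ with $f(\cC)=1$ such that $fa$ lies in the ideal generated by the kernel in degrees $\le0$. This ideal also contains $(1-f)a$, and hence $a$.
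\end{proof}

\begin{corollary}\label{converge}
For connected $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] $I\colon L^*_G(\R)\to H^*_G(|\cH|;\R)$ is an isomorphism.
\item[(b)] $I$ is an isomorphism for every coefficient group.
\item[(c)] Every principal $G$-bundle on $Y$ is trivial, and $H_r(Y;\Q)=0$ whenever $r\ge d$ for some $d$ with $V_d\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The second condition in (c) says that $W=W^{>0}$. Assume (a). Then $W^{<0}=0$, and the polynomial ring $\Lambda W^0_\R$ is a product of copies of $\R$, one for each component of $|\cH|$. So $W^0=0$ and $|\cH|$ is connected, which is (c).

Assume (c). By Proposition \ref{rational}, $I$ is a rational isomorphism. By Lemma \ref{glue} each $\Xi_p$ is a point, so $I$ is injective over $\Fp$ by Corollary \ref{local}. It is onto over $\Fp$ by Theorem \ref{main}. Hence it is an isomorphism over $\Z$, and (b) follows. Finally, (b) contains (a).
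\end{proof}

For example, take $G=SU(2)$ and $Y=S^4\cup_3e^5$. Since $\pi_4BG=\Z$ and $\pi_5BG=\Z/2$, condition (c) holds, although $\dim Y$ exceeds the connectivity of $BG$.

\section{Closed surfaces}

Let $Y$ be a closed orientable surface and let $G$ be connected. The bundles are classified by $\pi_1G$, and $\chi$ records the image in $\pi_1G\otimes\Q$. If $\pi_1G$ is torsion free, as for $U(n)$, then $[\cC]=\cC$ and every class is a lattice class. Some hypothesis of this kind is needed.

\begin{proposition}\label{pun}
Let $Y=S^2$ and $G=J=PU(n)$, $n\ge2$, and let $\cC$ belong to the trivial bundle. Then $H^2_G(\cC;\Z)\cong\Z$ and $D^2(\cC)\cong\Z/n$.
\end{proposition}

\begin{proof}
Here $W^0=0$, so $[\cC]=|\cH|=\Omega G$. This space has $n$ components $\cC'$, each a translate of $\Omega SU(n)$. Let $x\in H^2_G(\Omega G;\Q)$ be the slant product of $c_2\in H^4(BSU(n);\Q)=H^4(BG;\Q)$ with $[S^2]$. Its image in $H^2(\cC';\Q)$ generates $H^2(\cC';\Z)\cong\Z$: this holds for $\Omega SU(n)$, and the class is invariant under translation. Since $H^2(BG;\Z)=0$, the Serre spectral sequence gives an exact sequence
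\[
0\longrightarrow H^2_G(\cC';\Z)\longrightarrow H^2(\cC';\Z)\longrightarrow H^3(BG;\Z)=\Z/n.
\]
So $nx$ is integral on every component. On $\cC$ the constant loop is a fixed point, so the last arrow is zero and $x$ generates $H^2_G(\cC;\Z)$.

Let $T$ be the standard maximal torus of $G$. Then $H^2(BT;\Q)$ is spanned by $t_1,\dots,t_n$ with $\sum t_i=0$, the lattice $H^2(BT;\Z)$ is spanned by the $t_i-t_j$, and $c_2=-\frac12\sum t_i^2$. A homomorphism $\lambda\colon S^1\to T$, with coordinates $\lambda_i$, is a $T$-fixed point of $\Omega G$. For the resulting bundle on $BT\times S^2$, the class $t_i$ becomes $t_i+\lambda_iu$, where $u$ generates $H^2(S^2;\Z)$. Hence $x$ restricts at $\lambda$ to $\pm\sum\lambda_it_i$. For $\lambda=(1-\frac1n,-\frac1n,\dots,-\frac1n)$ this is $\pm t_1$, which has order $n$ modulo $H^2(BT;\Z)$. So $\delta x$ has order exactly $n$.
\end{proof}

Together with Theorem \ref{main}(ii), this settles which coefficients are always admissible.

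\begin{corollary}
For an abelian group $A$, the map $I_\cC$ is onto for all $Y$, $G$, $\cC$ and $J$ if and only if $A/A_{\tors}$ is divisible.\qed
\end{corollary}

Surfaces also show that freeness cannot be retained in general. Let $Y$ be the torus, $G=J=O(2)$, and let $\cC$ belong to the trivial bundle. Then $W^{>0}$ has a basis $e,b_1,b_2$, of degrees $2,1,1$, on which the non-trivial element of $S$ acts by $-1$. The algebra of invariants is zero in degree one and contains the non-zero element $b_1b_2$ of square zero, so it is not free.

\section{4-manifolds and other complexes}

Let $G$ be connected and simply connected and let $\dim Y\le4$. Since $BG$ is $3$-connected, the bundles are classified by $H^4(Y;\pi_3G)$. For a closed orientable $4$-manifold this group is torsion free, so $[\cC]=\cC$ for every instanton number. By Theorem \ref{main}, the integral cohomology ring of the classifying space of the gauge group is
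\[
L^*_G(\Z)\big/\bigl(L_G^{<0}(\Z),\ f-f(\cC)\ \text{for}\ f\in L_G^0(\Z)\bigr).
\]
Thus a single ring, built from finite dimensional manifolds, specializes to the integral cohomology rings for all instanton numbers.

We end with two examples concerning the hypotheses of Theorem \ref{main}. First, one must use the stabilizer of $\cC$, and cannot use $G$ acting on the orbit of $\cC$. Let $G=O(2)$ and $Y=S^1\cup_3e^2$. A reflection interchanges the two components $\cC,\cC'$ with non-zero Euler class in $H^2(Y;\Z)=\Z/3$. So $H^*_G(\cC\cup\cC';\R)=H^*_{G_0}(\cC;\R)=\R[e]$ with $|e|=2$, whereas $L^*_G(\R)=\R[e^2]$ by Proposition \ref{rational}.

Secondly, it is not enough that $Y$ have finitely many cells in each dimension. Let $G=SU(2)$, with maximal torus $T$, and let $Y=B\Z/3$. The computation of $L^*_G(\Q)$ in Proposition \ref{rational} needs only that each $K_q$ have finite rank, and it gives $\Q[c_2]$. Let $Z$ be the component of $\Map(Y,BG)$ defined by an embedding $\Z/3\to T$. By Dwyer and Zabrodsky \cite{DZ}, the map $BT\to Z$ is an isomorphism on homology modulo $3$. The group $H_3(Z,BT;\Z)$ is then $3$-divisible, so it maps trivially to $H_2(BT;\Z)=\Z$. Hence $H^2(Z;\Q)\ne0$, while $L^2_G(\Q)=0$.

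\end{document}
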